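\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
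\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On Equivariant Immersions of Symplectic Symmetric Spaces into Symplectic Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simply connected symplectic symmetric spaces can be immersed into a symplectic space form in such a way that their geodesic symmetries extend to the ambient space. Such an immersion into a symplectic vector space exists if and only if the transvection group is nilpotent, and it is then unique up to symplectic reduction.

We give the corresponding criteria for all curved space forms, and we show that every simply connected symplectic symmetric space has such an immersion into a finite product of space forms.
\end{abstract}

\section{Introduction}

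It is an old problem to realize a symmetric space as a submanifold of a space form without losing its symmetries. D.~Ferus (\cite{Ferus}) classified the submanifolds of Euclidean space which are preserved by the reflections in their normal spaces. O.~Kowalski and I.~Kulich (\cite{KK}) studied the larger class of submanifolds whose geodesic symmetries extend to arbitrary ambient isometries, and in this sense every compact Riemannian symmetric space can be realized (\cite{Moore}). In K\"ahler geometry, E.~Calabi (\cite{Calabi}) found a criterion for the existence of an immersion into a complex space form and proved that such immersions are rigid.

Much less is known in symplectic geometry. Cahen, Gutt, Richard and Schwachh\"ofer (\cite{CGRS}) introduced the analogue of Ferus' spaces in a symplectic vector space. Following \cite{KS, S}, we speak of an {\em extrinsic symplectic symmetric immersion} (e.s.s.i.) if each geodesic symmetry is induced by the reflection in the affine symplectic normal space. The examples of \cite{CGRS} have a $3$-step nilpotent transvection group, and Schwachh\"ofer (\cite{S}) proved that an e.s.s.i.\ can exist only if the transvection group is solvable. Curved ambient spaces were considered by Richard (\cite{R}) and by Krantz (\cite{Krantz}), who treated the case in which both spaces are semi-simple. These results leave open which symplectic symmetric spaces can be realized at all, by normal reflections or otherwise. This is the question which we answer here.

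Let $M$ and $N$ be connected symplectic symmetric spaces, and let $s_x$ be the symmetry of $M$ at $x$. All immersions are understood to be symplectic, i.e., $\imath^*\om_N = \om$. We call $\imath: M \to N$ {\em equivariant} if for each $x \in M$ there is an automorphism $T_x$ of $N$ with
\[
T_x \circ \imath = \imath \circ s_x .
\]
An immersion $\imath$ of an open subset of $M$ is {\em infinitesimally equivariant} if each infinitesimal transvection of $M$ is $\imath$-related to an infinitesimal automorphism of $N$. Every e.s.s.i.\ is equivariant, and every equivariant immersion is infinitesimally equivariant.

Our ambient spaces are the {\em symplectic space forms}, i.e., the standard models of the symmetric spaces of Ricci type (\cite{CGR, CGMR, Gutt}). Each of them has a real parameter $\kappa$. For $\kappa < 0$ they are the definite and indefinite complex projective spaces, and for $\kappa > 0$ their para-complex analogues. The family $\kappa = 0$ contains the symplectic vector spaces and the cotangent bundles of spheres. We allow any finite dimension and any signature.

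Let $\g = \kk \oplus \p$ be the transvection algebra of $M$, with involution $\sigma$. If $\g$ is semi-simple, then $\om(X,Y) = \zeta([X,Y])$ for a unique character $\zeta$ of $\kk$. For $\la \in \C$ we then call $\la\om$ {\em integral} if $\la\zeta$ exponentiates to a character of the connected subgroup with Lie algebra $\kk_\C$ in the simply connected group of $\g_\C$.

\bigskip

\noindent{\bf Main Theorem} {\em Let $M$ be a simply connected symplectic symmetric space with transvection algebra $\g = \kk \oplus \p$, and let $\lv \subset \g$ be a $\sigma$-invariant Levi subalgebra.
\begin{enumerate}
\item $M$ has an equivariant immersion into a symplectic vector space if and only if $\g$ is nilpotent.
\item $M$ has an equivariant immersion into a space form with parameter $0$ if and only if $\om$ vanishes on $\lv \cap \p$.
\item $M$ has an equivariant immersion into a space form with given parameter $\kappa \neq 0$ if and only if $\g$ is semi-simple and $\sqrt\kappa\,\om$ is integral.
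\item $M$ always has an equivariant immersion into a finite product of space forms.
\end{enumerate}
The conditions in the first three parts are necessary even for the existence of an infinitesimally equivariant immersion of a non-empty open subset of $M$.}

\bigskip

The first part strengthens the theorem of \cite{S}, which our proof does not use. It shows that the obstruction found there has nothing to do with normal reflections, and that nilpotency is the exact condition. In the nilpotent case we obtain a canonical closed polynomial embedding, to which every other equivariant immersion into a vector space reduces (Theorem~\ref{thm:canonical}). For e.s.s.i., this uniqueness is due to Krantz and Schwachh\"ofer (\cite{KS}). The second part applies, for instance, to all solvable spaces.

The constructions rest on the symplectic area of geodesic triangles, whose importance for symplectic symmetric spaces was pointed out by Weinstein (\cite{W}). We use it in the way in which Calabi uses the diastasis. The main step is to show that on {\em every} symplectic symmetric space this area is a quotient of matrix coefficients plus a combination of logarithms of such quotients (Corollary~\ref{cor:area}). For Hermitian symmetric spaces the logarithmic formula is known (\cite{DT, BCO}), and the existence statement in the third part is a version of the classical highest weight construction.

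In section~\ref{sec:prelim} we fix the notation and translate the problem into one about representations of a central extension of $\g$. Section~\ref{sec:obstructions} shows that the conditions of the Main Theorem are necessary. The canonical embedding of a nilpotent space is constructed in section~\ref{sec:flat}, and section~\ref{sec:curved} provides the immersions into curved space forms, thereby finishing the proof.

\section{Preliminaries} \label{sec:prelim}

\subsection{Symmetric pairs and Levi subalgebras} \label{sec:levi}

Unless stated otherwise, $M$ is simply connected, with base point $o$. We have $[\p,\p] = \kk$, and $\kk$ acts faithfully on $\p \cong T_oM$ (\cite{Loos}). Invariant $2$-forms on $M$ correspond to $\kk$-invariant forms $\om \in \Lambda^2\p^*$. Extended by zero on $\kk$, such a form is a $2$-cocycle of $\g$. In this section and in the constructions of section~\ref{sec:curved}, we allow $\om$ to be degenerate.

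Let $\rr$ be the radical of $\g$, and let $\lv = \kk_\lv \oplus \p_\lv$ be a $\sigma$-invariant Levi subalgebra, so that $\kk_\lv = [\p_\lv, \p_\lv]$ (cf.\ \cite[section 2.3]{S}). By Whitehead's lemmas there is a unique $\zeta \in \lv^*$ with
\[
\om(X,Y) = \zeta([X,Y]) \quad \mbox{for all } X, Y \in \lv .
\]
It vanishes on $\p_\lv$ and on $[\kk_\lv, \kk_\lv]$, so we regard it as a character of $\kk_\lv$. Note that $\zeta = 0$ if and only if $\om$ vanishes on $\p_\lv$. Conversely, each character $\zeta$ of $\kk_\lv$, extended by zero on $\p_\lv$, defines an invariant form $\om_\zeta(X,Y) := \zeta([\bar X, \bar Y])$ on $\g$. Here the bar denotes the projection $\g \to \g/\rr \cong \lv$.

Let $L$ be the simply connected group of $\lv_\C$, and let $K_L$ be the identity component of $L^\sigma$. This is a reductive algebraic group. A complex character of $\kk_\lv$ is {\em integral} if it is the differential of an algebraic character of $K_L$.

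We shall use repeatedly that the bracket of a Lie algebra with its radical acts by nilpotent operators in every finite-dimensional representation (\cite[I, \S5.3]{Bourbaki}).

\subsection{The phase function}

Let $\hat\g = \g \oplus \R z$ be the central extension whose bracket is $[X,Y] + \om(X,Y)z$ for $X, Y \in \g$. We put $\sigma z = z$ and $\hat\kk = \kk \oplus \R z$, and we define $\xi \in \hat\g^*$ by $\xi(z) = 1$ and $\xi(\g) = 0$. Thus
\[
\xi([X,Y]) = \om(X,Y), \qquad \xi([\hat\kk, \hat\g]) = 0 .
\]
The subspace $\hat\lv = \{X + \zeta(X) z \mid X \in \lv\} \cong \lv$ is a $\sigma$-invariant Levi subalgebra of $\hat\g$. Let $\hat G$ be the simply connected group of $\hat\g$, and let $\hat K$ be the connected subgroup with Lie algebra $\hat\kk$. Then $M = \hat G/\hat K$.

The {\em phase function} is the analytic germ at $e \in \hat G$ given by
\[
\tau(\exp X \exp k) := \xi(k), \qquad X \in \p,\ k \in \hat\kk .
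\]
We write $\Area(x_0,x_1,x_2)$ for the integral of $\om$ over a small geodesic triangle with these vertices.

\begin{lem} \label{lem:phase}
We have $d\tau_e = \xi$, $\tau \circ \sigma = \tau$, and
\begin{equation} \label{eq:phase}
\tau(g \exp k) = \tau(g) + \xi(k) \quad (k \in \hat\kk), \qquad \tau(\sigma(g)^{-1}) = -\tau(g).
\end{equation}
No other germ satisfies (\ref{eq:phase}). If $x_i = g_i o$ with $g_i$ close to $e$, then
\begin{equation} \label{eq:area}
\Area(x_0,x_1,x_2) = -\tau(g_0^{-1}g_1) - \tau(g_1^{-1}g_2) - \tau(g_2^{-1}g_0).
\end{equation}
\end{lem}

\begin{proof}
The properties of $\tau$ follow from its definition, since $\xi$ is a character of $\hat\kk$ and $\hat K$ preserves $\p$. A germ satisfying (\ref{eq:phase}) vanishes on $\exp\p$, because $\sigma(\exp X)^{-1} = \exp X$. Hence it equals $\tau$.

Let $\theta$ be the left invariant $1$-form with $\theta_e = \xi$. Then $-d\theta$ is the pull-back of $\om$. Write $g_1 = g_0 \exp X \exp k$, and join $g_0$ to $g_1$ by following first $\exp tX$ and then $\exp tk$. This path lies over the geodesic from $x_0$ to $x_1$, and the integral of $\theta$ along it is $\tau(g_0^{-1}g_1)$. Now (\ref{eq:area}) follows from Stokes' theorem.
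\end{proof}

\subsection{Symplectic space forms}

Let $(W,\Om)$ be a real symplectic vector space. For $B \in \spl(W)$ we put $H_B(w) := \frac12\Om(Bw,w)$, so that
\begin{equation} \label{eq:hamilton}
\Om(Bw, B'w) = H_{[B,B']}(w).
\end{equation}
Suppose that $A \in \spl(W)$ satisfies $A^2 = \kappa\,\mathrm{Id}$ and that $\Sigma := \{H_A = 1\}$ is not empty. A {\em space form with parameter $\kappa$} is a connected component $N$ of $\Sigma/\exp(\R A)$, with the symplectic form whose pull-back is $\Om|_\Sigma$. The symmetry at $[w]$ is induced by the linear map which is $\mathrm{Id}$ on $\spn(w,Aw)$ and $-\mathrm{Id}$ on its orthogonal complement. The elements of $Sp(W)$ which commute with $A$ and preserve the component $N$ act by automorphisms. The Ricci endomorphism on $T_{[w]}N \cong \spn(w,Aw)^\perp$ is a non-zero multiple of the restriction of $A$. For all this we refer to \cite[section 2]{CGMR}, where $\Sigma$ is normalized differently.

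Every infinitesimal automorphism of $N$ is induced by an element of the centralizer $\z(A) \subset \spl(W)$. Indeed, $\z(A)$ induces the infinitesimal transvections, so it suffices to consider an infinitesimal automorphism vanishing at $[w]$. It is determined by its linearization, which commutes with the Ricci endomorphism. Extending the linearization by zero on $\spn(w,Aw)$ gives the required element.

The symplectic vector spaces are the space forms for which $A$ has rank one. In that case $\kappa = 0$, and for $w \in \Sigma$ and $V := \spn(w,Aw)^\perp$, the component through $[w]$ is $(w + V + \R Aw)/\R Aw \cong V$.

Finally, let us note why an equivariant immersion $\imath: M \to N$ into any symplectic symmetric space is infinitesimally equivariant. The pairs $(T,\phi)$ with $T \circ \imath = \imath \circ \phi$ form a closed subgroup of the second countable Lie group $\Aut(N) \times \Aut(M)$. Its image in $\Aut(M)$ contains the transvection group, so the image of its Lie algebra contains $\g$.

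\subsection{Symplectic realizations}

\begin{df}
A {\em $\kappa$-realization} of $(\g,\om)$ is a finite-dimensional symplectic representation $(W,\Om)$ of $\hat\g$ with a vector $w \in W$ such that
\begin{enumerate}
\item $z$ acts by an operator $A$ with $A^2 = \kappa\,\mathrm{Id}$,
\item $\kk w = 0$,
\item $\frac12\Om(Xw,w) = \xi(X)$ for all $X \in \hat\g$.
\end{enumerate}
It is called {\em flat} if $A$ has rank one.
\end{df}

In particular, in any realization we have
\begin{equation} \label{eq:kw}
\Om(Aw,w) = 2, \qquad kw = \xi(k)\,Aw \quad \mbox{for all } k \in \hat\kk .
\end{equation}

\begin{prop} \label{prop:to-algebra}
Suppose that a non-empty open subset of $M$ has an infinitesimally equivariant immersion $\imath$ into a space form $N$ with parameter $\kappa$. Then $(\g,\om)$ has a $\kappa$-realization, which may be chosen flat if $N$ is a vector space.
\end{prop}

\begin{proof}
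We may assume that $\imath$ is defined at $o$, say $\imath(o) = [w]$. Let $\h \subset \z(A) \oplus \g$ be the Lie algebra of all pairs $(B,X)$ whose vector fields are $\imath$-related. It contains $(A,0)$ and projects onto $\g$. Hence the map
\[
\Psi: \h \longrightarrow \hat\g, \qquad \Psi(B,X) := X + H_B(w)\, z
\]
is surjective, with $\Psi(A,0) = z$. It is a homomorphism, since (\ref{eq:hamilton}) and $\imath^*\om_N = \om$ give $H_{[B,B']}(w) = \om(X,X')$.

If $(B,X) \in \h$ with $X \in \kk$, then the vector field of $B$ vanishes at $[w]$, so that $Bw = H_B(w)Aw$. Thus $\Psi^{-1}(\kk)$ annihilates $w$. In particular, the ideal $\ker\Psi$ annihilates the $\h$-submodule $W'$ generated by $w$, which therefore is a $\hat\g$-module. The quotient of $W'$ by the null space of $\Om|_{W'}$ is a $\kappa$-realization. On this quotient $A$ is not zero, and its rank has not increased.
\end{proof}

For the converse we let the real enveloping algebra $U(\hat\g)$ act on functions by left invariant differential operators. A {\em representative function} is a matrix coefficient of a finite-dimensional representation.

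\begin{prop} \label{prop:to-geometry}
Let $F$ be a complex valued representative function on $\hat G$ with
\[
F(g^{-1}) = -F(g), \quad F \circ \sigma = F, \quad \kk F = 0, \quad z^2F = \kappa F, \quad dF_e = \xi .
\]
Then there is an equivariant map $\imath: M \to N$ into a space form with parameter $\kappa$ such that $\imath^*\om_N = \om$.
\end{prop}

\begin{proof}
The real part of $F$ has the same properties, so let $F$ be real. The space $W := U(\hat\g)F$ is finite-dimensional. Let $D \mapsto \check D$ be the anti-automorphism of $U(\hat\g)$ which is $-\mathrm{Id}$ on $\hat\g$. Since $F(g^{-1}) = -F(g)$, we have $(\check DF)(e) = -(DF)(e)$. Hence
\[
\Om(D_1F, D_2F) := 2\,(\check D_2 D_1F)(e)
\]
is skew-symmetric. It depends on $D_1$ only through $D_1F$, so it is well defined on $W$. It is $\hat\g$-invariant, and it is non-degenerate since the elements of $W$ are analytic. With $w := F$ we obtain a $\kappa$-realization.

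We integrate it to $\hat G$ and put $\imath(g\hat K) := [gw]$. This is well defined by (\ref{eq:kw}), and $\imath^*\om_N = \om$ by (\ref{eq:hamilton}). The map $Sf := f \circ \sigma$ lies in $Sp(W)$, commutes with $A$, fixes $w$ and satisfies $SgS^{-1} = \sigma(g)$. Thus $gSg^{-1}$ induces an automorphism of $N$ which extends the symmetry at $go$.
\end{proof}

\section{Obstructions to realizations} \label{sec:obstructions}

In this section $\om$ is non-degenerate. The first obstruction has a simple origin. A polynomial of degree two on a vector space has at most one critical value, whereas a non-nilpotent transvection produces a Hamiltonian with two critical values after complexification.

\begin{prop} \label{prop:nilpotent}
If $(\g,\om)$ has a flat realization, then $\g$ is nilpotent.
\end{prop}

\begin{proof}
We complexify all vector spaces and denote the representation by $\rho$. The vector $u := Aw$ spans the image of $A$. Every $B \in \spl(W)$ which commutes with $A$ annihilates $u$. Indeed, $Bu \in \C u$, and $\Om(Bu,w) = \Om(BAw,w) = 0$ because $\Om(BA\,\cdot,\cdot)$ is skew-symmetric.

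Fix $X \in \p$. Let $D$ be the semi-simple part of $\ad X$ on $\hat\g$, and let $X_s$ be the semi-simple part of $\rho(X)$. By the standard properties of the Jordan decomposition, $D$ is a derivation which anticommutes with $\sigma$, the operator $X_s$ lies in $\spl(W)$ and commutes with $A$, and $[X_s,\rho(Y)] = \rho(DY)$ for all $Y \in \hat\g$.

Let $k \in \hat\kk$ satisfy $D^2k = \la^2k$ with $\la \neq 0$. Then $k$ is a sum of eigenvectors of $D$ with eigenvalues $\pm\la$. Therefore $g := \exp(\pi i X_s/\la) \in Sp(W)$ satisfies
\[
\rho(k)\,g = -g\,\rho(k), \qquad gu = u .
\]
Using (\ref{eq:kw}), we calculate one number in two ways:
\begin{align*}
\Om(\rho(k)gw, w) &= -\Om(g\rho(k)w, w) = -\xi(k)\,\Om(u,w) = -2\xi(k),\\
\Om(\rho(k)gw, w) &= -\Om(gw, \rho(k)w) = -\xi(k)\,\Om(w,u) = 2\xi(k).
\end{align*}
Hence $\xi(k) = 0$. As $D$ is semi-simple, $D\p$ is spanned by such elements $k$. Moreover, $D\hat\kk \subset \p \subset \ker\xi$. It follows that $\xi \circ D = 0$. For all $k \in \hat\kk$ and $Y \in \p$ we now get
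\[
0 = \xi(D[k,Y]) = \xi([Dk,Y]) + \xi([k,DY]) = \om(Dk,Y).
\]
Thus $D\hat\kk = 0$. Since $D\p \subset \hat\kk$, this gives $D^2 = 0$ and hence $D = 0$.

So $\ad X$ is nilpotent for every $X \in \p$, and the Killing form $\beta$ of $\g$ vanishes on $\p \times \p$. It vanishes on $\p \times \kk$ by $\sigma$-invariance, and on $\kk \times \kk$ because $\kk = [\p,\p]$ and $\beta([X,Y],k) = \beta(X,[Y,k])$. By Cartan's criterion $\g$ is solvable. The weights of its adjoint representation vanish on $\p$ and on $[\p,\p]$, so $\g$ is nilpotent by the theorems of Lie and Engel.
\end{proof}

\begin{prop} \label{prop:curved-obstruction}
Suppose that $(\g,\om)$ has a $\kappa$-realization.
\begin{enumerate}
\item If $\kappa = 0$, then $\om$ vanishes on $\p_\lv$.
\item If $\kappa = \la^2 \neq 0$, then $\g$ is semi-simple and $\la\zeta$ is integral.
\end{enumerate}
\end{prop}

\begin{proof}
The action of $\hat\lv \cong \lv$ on $W_\C$ integrates to an algebraic action of $L$. By (\ref{eq:kw}), an element $k \in \kk_\lv$ acts on the plane $\spn(w,Aw)$ as $\zeta(k)A$. If $\kappa = 0$, then the connected reductive group $K_L$ acts unipotently, and hence trivially, on this plane. Thus $\zeta = 0$.

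If $\kappa = \la^2 \neq 0$, then $v := Aw + \la w \neq 0$ satisfies $kv = \la\xi(k)v$ for all $k \in \hat\kk$. In particular, $\la\zeta$ is integral. For $X \in \p$ and $Y \in \p \cap \rr$, the element $[X,Y] \in \hat\kk$ acts nilpotently, so that $\om(X,Y) = \xi([X,Y]) = 0$. Hence $\p \cap \rr = 0$. The $\sigma$-invariant ideal $\rr$ is therefore contained in $\kk$ and acts trivially on $\p$, which means that $\rr = 0$.
\end{proof}

Together with Proposition~\ref{prop:to-algebra}, these two results prove all necessity statements of the Main Theorem.

\section{Immersions into symplectic vector spaces} \label{sec:flat}

Suppose that $\g$, and hence $\hat\g$, is nilpotent, and use the exponential map to define polynomials on $\hat G$. Each $g \in \hat G$ has a unique decomposition $g = \exp X \exp k$ with $X \in \p$ and $k \in \hat\kk$, namely
\[
X = \tfrac12\log(g\,\sigma(g)^{-1}), \qquad k = \log(\exp(-X)\,g).
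\]
Thus $X \mapsto \exp X \cdot o$ identifies $\p$ with $M$, any two points are joined by a unique geodesic, and $\tau$ is a polynomial. Formula (\ref{eq:area}) now holds for all triangles. The function
\[
a(X,Y) := \Area(o,X,Y) = -\tau(\exp(-X)\exp Y) = \tfrac12\om(X,Y) + \mbox{higher order terms}
\]
is a skew-symmetric polynomial on $\p \times \p$, which can be computed from the Campbell--Hausdorff formula. By the {\em rank} of a polynomial $c$ on $\p \times \p$ we mean the dimension of the span of the functions $c(\cdot,Y)$.

\begin{thm} \label{thm:canonical}
Let $\g$ be nilpotent. There are a symplectic vector space $V_M$ of dimension $\rk a$ and a closed polynomial symplectic embedding $\jmath: M \to V_M$, whose image spans $V_M$, with $\jmath(o) = 0$ and the following properties.
\begin{enumerate}
\item Every automorphism of $M$ extends uniquely to an affine symplectic map of $V_M$. In particular, $\jmath$ is equivariant.
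\item Let $\imath: M \to V$ be any equivariant immersion into a symplectic vector space with $\imath(o) = 0$, and let $E$ be the span of its image. Then there is a unique symplectic isomorphism $E/(E \cap E^\perp) \cong V_M$ which takes the class of $\imath(x)$ to $\jmath(x)$ for all $x \in M$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the real vector space with basis $M$, equipped with the bilinear extension of $2a$. Let $(V_M,\Om)$ be its quotient by the null space, and let $\jmath(x)$ be the class of $x$. Then $\dim V_M = \rk a$ and $\jmath(o) = 0$. The linear functions on $V_M$ pull back to combinations of the $a(\cdot,Y)$, so $\jmath$ is polynomial. The construction has the following property.
\begin{quote}
$(*)$ If a map $\imath: M \to V$ satisfies $\frac12\Om(\imath(x),\imath(y)) = a(x,y)$ and $E$ is the span of its image, then $\imath(x) \mapsto \jmath(x)$ induces a symplectic isomorphism $E/(E \cap E^\perp) \cong V_M$.
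\end{quote}

By (\ref{eq:area}) we have $\Area(x_0,x_1,x_2) = a(x_0,x_1) + a(x_1,x_2) + a(x_2,x_0)$, and hence
\[
\Area(x_0,x_1,x_2) = \tfrac12\Om(\jmath(x_1) - \jmath(x_0),\ \jmath(x_2) - \jmath(x_0)).
\]
An automorphism $\phi$ of $M$ preserves the left hand side. So $(*)$ applies to the map $x \mapsto \jmath(\phi x) - \jmath(\phi o)$, whose image spans $V_M$. This proves the first statement. The quadratic term of $a$ shows that $\jmath^*\Om = \om$ at $o$, and by homogeneity this holds everywhere.

The resulting affine action of $\hat G$ is determined by the images of finitely many points $\jmath(x)$. It is therefore polynomial, and hence unipotent. Unipotent actions of connected groups have connected stabilizers and closed orbits (\cite[section 3.1]{CG}). As $\jmath$ is an immersion, the stabilizer of $0$ is $\hat K$, and $\jmath$ is a closed embedding.

For the second statement, let $\gamma$ be a geodesic segment in $M$ with midpoint $m$. Close the curve $\imath \circ \gamma$ by a straight segment. The affine symplectic map $T_m$ takes this loop to itself and reverses its orientation, so the loop bounds symplectic area zero. Consequently, each geodesic triangle has the same area as the straight triangle in $V$ with the same vertices. In particular $\frac12\Om(\imath(x),\imath(y)) = a(x,y)$, and $(*)$ applies.
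\end{proof}

This proves the first part of the Main Theorem. It also locates the extrinsic symmetric spaces among the nilpotent ones; a different criterion, in terms of the curvature, is given in \cite{CGRS, KS}.

\begin{cor} \label{cor:essi}
A connected symplectic symmetric space $M$ admits an e.s.s.i.\ if and only if it is simply connected, $\g$ is nilpotent, and the polynomial $a(X,Y) - a(-X,Y)$ has rank $\dim M$. In this case $\jmath$ is an e.s.s.i.
\end{cor}

\begin{proof}
Let $M$ be simply connected and nilpotent, and let $S \in Sp(V_M)$ extend $s_o$. The polynomial in question equals $\frac12\Om((\mathrm{Id} - S)\jmath(X), \jmath(Y))$. So its rank is the dimension of the $(-1)$-eigenspace of $S$, which contains $d\jmath(T_oM)$. Therefore $\jmath$ is an e.s.s.i.\ if and only if this rank is $\dim M$.

Now let $\imath: M \to V$ be an e.s.s.i.\ with $\imath(o) = 0$. Its lift to the universal cover is equivariant, so $\g$ is nilpotent. By Theorem~\ref{thm:canonical}, the injective map $\jmath$ factors through $M$, so $M$ is simply connected. The normal reflection $T_o$ induces $S$ on a subquotient of $V$, whence $\rk(\mathrm{Id} - S) \leq \rk(\mathrm{Id} - T_o) = \dim M$.
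\end{proof}

\begin{ex} \rm
Let $M = \C[\eps]/(\eps^m)$, with complex conjugation fixing $\eps$, and let $\ell$ be the coefficient of $\eps^{m-1}$. The maps $x \mapsto -x$ and $x \mapsto (x+c)/(1+\eps\bar cx)$, $c \in M$, make $M$ a symmetric space: a hyperbolic plane whose curvature is a nilpotent parameter. The triple bracket $[[x,y],v]$ is a non-zero multiple of $\eps(x\bar y - y\bar x)v$, so $\g$ is nilpotent of class $2m-1$. Put
\[
V = \bigoplus_{j=1}^m \C[\eps]/(\eps^{m+1-j}), \qquad \Om((x_j),(y_j)) = \mathrm{Im}\ \ell\Big(\sum_j \frac{\eps^{j-1}}{j}\, x_j\bar y_j\Big),
\]
and $\imath(x) = (x,x^2,\ldots,x^m)$. Then $\Om(\imath(x),\imath(y)) = -\mathrm{Im}\ \ell(\eps^{-1}\log(1-\eps x\bar y))$. Under the above maps this changes only by a function of $x$ plus a function of $y$, so the areas of straight triangles are preserved. As the image spans $V$, the maps extend to affine symplectic maps of $V$. Thus $\imath$ is the canonical embedding of $(M,\imath^*\Om)$, and $\dim V_M = m(m+1)$. The $(-1)$-eigenspace of $S$ consists of the summands with $j$ odd, so $M$ admits an e.s.s.i.\ only for $m \leq 2$.
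\end{ex}

We also obtain obstructions for ambient spaces which are not space forms.

\begin{cor}
Let a non-empty open subset of $M$ have an infinitesimally equivariant immersion into a symplectic symmetric space $N$. If the transvection algebra $\g_N$ of $N$ is nilpotent or semi-simple, then the same is true of $\g$.
\end{cor}

\begin{proof}
In the nilpotent case, lift the immersion locally to the universal cover of $N$ and compose it with the canonical embedding. The result is infinitesimally equivariant by Theorem~\ref{thm:canonical}, so the Main Theorem applies.

If $\g_N$ is semi-simple, then it is the algebra of all infinitesimal automorphisms. Indeed, it is an ideal of that algebra, and its centralizer is a complementary ideal inside the isotropy algebra, hence zero. We have $\om_N = \beta(Z,[\cdot,\cdot])$, where $\beta$ is the Killing form of $\g_N$ and $Z$ commutes with the isotropy algebra at $\imath(o)$. Define $\h \subset \g_N \oplus \g$ as in Proposition~\ref{prop:to-algebra}. Lift $X \in \p$ to $(B,X) \in \h$, and lift $Y \in \p \cap \rr$ to an element $(B',Y)$ of the radical of $\h$. Then $[B,B']$ is ad-nilpotent and lies in the isotropy algebra, so that $\om(X,Y) = \beta(Z,[B,B']) = 0$. As in Proposition~\ref{prop:curved-obstruction}, this implies $\rr = 0$.
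\end{proof}

\section{Immersions into curved space forms} \label{sec:curved}

We again allow $\om$ to be degenerate. If $\g$ is not nilpotent, then $\tau$ may have singularities. The main result of this section says that they are poles, and that the poles can be cleared invariantly, provided that $\om$ vanishes on the Levi factor.

\begin{prop} \label{prop:rational}
Suppose that $\om$ vanishes on $\p_\lv$. Then there are representative functions $b$ and $F$ on $\hat G$ such that $F = b\,\tau$ near $e$, $b(e) = 1$, and $b$ is invariant under $\sigma$, under inversion, and under left and right translation by $\hat K$.
\end{prop}

We prove this in three steps. Since $\hat\g$ need not be algebraic, we first pass to an algebraic hull.

\begin{lem} \label{lem:hull}
There are a connected complex linear algebraic group $\Gamma$ with an involution $\sigma$, and a $\sigma$-equivariant inclusion $\hat\g_\C \subset \Lie\Gamma$, such that the identity component $H$ of $\Gamma^\sigma$ has Lie algebra $\hat\kk_\C$, and $\xi|_{\hat\kk}$ is the differential of an algebraic homomorphism $\chi: H \to (\C,+)$.
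\end{lem}

\begin{proof}
In this proof all Lie algebras are complexified. The ideal $\n := [\hat\g, \rr + \C z] + \C z$ of $\hat\g$ is nilpotent. By Ado's theorem (\cite[I, \S7.3]{Bourbaki}), $\hat\g$ has a faithful representation $\rho$ in which $\n$ acts by nilpotent operators. After replacing $\rho$ by $\rho \oplus (\rho\circ\sigma)$, the involution $\sigma$ is given by conjugation with the exchange of the summands. Let $\Gamma$ be the smallest algebraic group whose Lie algebra contains $\hat\g$. It is connected and $\sigma$-invariant, and $[\Lie\Gamma,\Lie\Gamma] = [\hat\g,\hat\g]$ by \cite[7.9]{Borel}.

The ideal $\hat\lv \oplus \n = [\hat\g,\hat\g] + \C z$ contains $\hat\kk$. It is the Lie algebra of an algebraic subgroup $\Gamma' = L' \ltimes \exp\n$, where $L'$ is semi-simple with Lie algebra $\hat\lv$. This subgroup is normal, and $\Gamma/\Gamma'$ is commutative. The elements $\gamma \in \Gamma/\Gamma'$ with $\sigma(\gamma) = \gamma^{-1}$ thus form an algebraic subgroup. Its Lie algebra contains the image of $\p$, which is the image of $\hat\g$. By the minimality of $\Gamma$, this subgroup is all of $\Gamma/\Gamma'$. Hence the fixed vectors of $\sigma$ in $\Lie\Gamma$ lie in $\Lie\Gamma' \subset \hat\g$, so that $\Lie H = \hat\kk$.

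It follows that $H = H' \ltimes \exp(\n \cap \hat\kk)$, where $H'$ is the identity component of $(L')^\sigma$. Since $\xi$ is a character of $\hat\kk$, the formula $\chi(h'\exp n) := \xi(n)$ defines an algebraic homomorphism. Its differential is $\xi$, because $\zeta = 0$ means that $\xi$ vanishes on $\hat\lv$.
\end{proof}

Let $\q \supset \p$ be the $(-1)$-eigenspace of $\sigma$ in $\Lie\Gamma$.

\begin{lem} \label{lem:trace}
There is a rational function $t$ on $\Gamma$, regular at $e$, such that
\begin{equation} \label{eq:t}
t(h\gamma h') = \chi(h) + t(\gamma) + \chi(h') \qquad \mbox{for all } h,h' \in H,
\end{equation}
and $t(\exp X \cdot h) = \chi(h)$ for $X \in \q$ near $0$ and $h \in H$ near $e$.
\end{lem}

\begin{proof}
The set $P := \{\gamma\,\sigma(\gamma)^{-1} \mid \gamma \in \Gamma\}$ is the orbit of $e$ under twisted conjugation. So it is a smooth irreducible locally closed subvariety with $T_eP = \q$. It is invariant under conjugation by $H$, and $\sigma(p) = p^{-1}$ for $p \in P$. The multiplication $P \times H \to \Gamma$ has a bijective differential at $(e,e)$. It is therefore dominant and generically finite, of degree $d$, say. Let $t$ be $1/d$ times the trace of $\chi$ in the corresponding extension of function fields. For generic $\gamma$ this means that
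\[
t(\gamma) = \frac1d \sum_{ph = \gamma} \chi(h).
\]
The automorphisms $(p,h) \mapsto (p,hh')$ and $(p,h) \mapsto (h^{-1}ph, h^{-1})$ of $P \times H$ cover the maps $\gamma \mapsto \gamma h'$ and $\gamma \mapsto \sigma(\gamma)^{-1}$, respectively. Hence we have the identities of rational functions
\[
t(\gamma h') = t(\gamma) + \chi(h'), \qquad t(\sigma(\gamma)^{-1}) = -t(\gamma),
\]
which together imply (\ref{eq:t}).

The elements $\exp X \cdot h$ fill a neighborhood of $e$, on which $\chi(h)$ is a holomorphic function. If $t$ is regular at $\exp X \cdot h$, then it is regular at $\exp X$ by the first identity, and $t(\exp X) = 0$ by the second. So $t(\exp X \cdot h) = \chi(h)$ wherever $t$ is regular in this neighborhood. In particular $t$ is bounded near $e$. Thus its divisor of poles does not contain $e$, and $t$ is regular there.
\end{proof}

\begin{lem} \label{lem:denominator}
There is a regular function $b$ on $\Gamma$ with $b(e) = 1$ such that $bt$ is regular and $b$ is invariant under $\sigma$, under inversion, and under left and right translation by $H$.
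\end{lem}

\begin{proof}
By (\ref{eq:t}), the divisor of poles of $t$ is invariant under $H \times H$. The Picard group of a connected linear algebraic group is finite (\cite[4.5]{KKLV}). So a positive multiple of this divisor is the divisor of a regular function $b_0$. Then $b_0t$ is regular, and we may assume that $b_0(e) = 1$.

The function $b_0(h\gamma h')/b_0(\gamma)$ on the connected group $H \times \Gamma \times H$ is regular, has no zeros, and equals $1$ for $h = h' = e$. By Rosenlicht's theorem (\cite[1.2]{KKV}) it is a character, so that
\[
b_0(h\gamma h') = \psi(h)\, b_0(\gamma)\, \psi'(h')
\]
for characters $\psi,\psi'$ of $H$. Taking $\gamma = e$ shows that $\psi = b_0|_H = \psi'$. Therefore
\[
b(\gamma) := b_0(\gamma)\, b_0(\gamma^{-1})\, b_0(\sigma(\gamma))\, b_0(\sigma(\gamma)^{-1})
\]
has the required properties.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:rational}.} The inclusion of Lemma~\ref{lem:hull} integrates to a homomorphism $\hat G \to \Gamma$, under which regular functions pull back to representative functions. By Lemma~\ref{lem:trace}, $t$ pulls back to $\tau$ near $e$. So the pull-backs of $b$ and $bt$ are as claimed. \hfill\rule{.5em}{1em}\bigskip

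For the forms which come from the Levi factor, it is the exponential of the phase which is rational.

\begin{prop} \label{prop:log}
Let $\om = \om_\zeta$ for a character $\zeta$ of $\kk_\lv$, and suppose that $\la\zeta$ is integral, where $\la \neq 0$. Then there is a representative function $f$ on $\hat G$ with $f(e) = 1$, $f \circ \sigma = f$ and
\[
f(g\exp k) = f(\exp k \cdot g) = e^{\la\xi(k)}f(g) \qquad \mbox{for all } k \in \hat\kk .
\]
Near $e$ we have $2\la\,\tau(g) = \log\big(f(g)/f(g^{-1})\big)$.
\end{prop}

\begin{proof}
Let $\psi$ be the character of $K_L$ with differential $\la\zeta$. The restriction of regular functions from $L$ to $K_L$ is surjective and commutes with the action of the reductive group $K_L \times K_L$. So $\psi$ extends to a regular function $f_0$ with $f_0(h\gamma h') = \psi(h)f_0(\gamma)\psi(h')$. Averaging with $f_0 \circ \sigma$, we may assume that $f_0$ is $\sigma$-invariant.

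The map $X + sz \mapsto (\bar X, s - \zeta(\bar X))$ is a homomorphism $\hat\g \to \lv \oplus \R$, and it integrates to a homomorphism $\hat G \to L \times \R$. The pull-back $f$ of $(\gamma,s) \mapsto f_0(\gamma)e^{\la s}$ has the asserted properties. The formula for $\tau$ follows from the uniqueness statement of Lemma~\ref{lem:phase}.
\end{proof}

\noindent{\bf Proof of the Main Theorem.} It remains to construct the immersions in the last three parts. A map $\imath$ with $\imath^*\om_N = \om$ is automatically an immersion if $\om$ is non-degenerate.

Suppose that $\om$ vanishes on $\p_\lv$, and take $F = b\,\tau$ from Proposition~\ref{prop:rational}. By Lemma~\ref{lem:phase} and analyticity we have $F(g^{-1}) = -F(g)$, $F \circ \sigma = F$, $dF_e = \xi$, and $kF = \xi(k)\,b$ for $k \in \hat\kk$. In particular, $\kk F = 0$ and $z^2F = zb = 0$. So Proposition~\ref{prop:to-geometry} applies with $\kappa = 0$, which proves the second part.

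Suppose that $\om = \om_\zeta$ and that $\la\zeta$ is integral, where $\la^2 = \kappa$ is real and non-zero. With $f$ from Proposition~\ref{prop:log}, put
\[
F(g) := \frac{f(g) - f(g^{-1})}{2\la}.
\]
The $\sigma$-invariance of $f$ gives $df_e|_\p = 0$, so that $df_e = \la\xi$. Hence $F$ satisfies the hypotheses of Proposition~\ref{prop:to-geometry} with parameter $\kappa$. For semi-simple $\g$ this is the third part.

Finally, let $M$ be arbitrary, and let $\zeta$ be the character of $\kk_\lv$ determined by $\om$. Since $K_L$ is reductive, the integral characters span the space of all complex characters of $\kk_\lv$. They form a group. This group is stable under complex conjugation, because the real form $\lv$ defines an anti-holomorphic involution of $L$ which preserves $K_L$. Considering $\mu \pm \bar\mu$ for integral $\mu$, we see that the real characters are spanned by those $\zeta'$ for which $\zeta'$ or $i\zeta'$ is integral. So we may write $\zeta = \zeta_1 + \cdots + \zeta_r$ with real characters $\zeta_j$ such that $\la_j\zeta_j$ is integral for some real or purely imaginary $\la_j \neq 0$. Then
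\begin{equation} \label{eq:split}
\om = \om_0 + \om_{\zeta_1} + \cdots + \om_{\zeta_r},
\end{equation}
where the invariant form $\om_0$ vanishes on $\p_\lv$. The two preceding paragraphs did not use non-degeneracy. They yield equivariant maps $\imath_j: M \to N_j$ into space forms with parameters $0, \la_1^2, \ldots, \la_r^2$, which pull back the symplectic forms to the summands in (\ref{eq:split}). Their product is an equivariant immersion of $M$ into $N_0 \times \cdots \times N_r$. \hfill\rule{.5em}{1em}\bigskip

The same decomposition yields the formula for the area announced in the introduction. A function on $M^3$ is called representative if its pull-back to $G^3$ is, where $G$ is the simply connected group of $\g$.

\begin{cor} \label{cor:area}
For every simply connected symplectic symmetric space $M$ there are representative functions $R, Q_0, \ldots, Q_r$ on $M^3$, with $Q_j = 1$ on the diagonal, such that for all $x_0,x_1,x_2$ near $o$
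\[
\Area(x_0,x_1,x_2) = \frac{R(x_0,x_1,x_2)}{Q_0(x_0,x_1,x_2)} + \sum_{j=1}^r \frac1{2\la_j}\log\frac{Q_j(x_0,x_2,x_1)}{Q_j(x_0,x_1,x_2)} .
\]
\end{cor}

\begin{proof}
The area depends linearly on $\om$, so we treat the summands in (\ref{eq:split}) separately. For $\om_0$, take $b$ from Proposition~\ref{prop:rational} and put $Q_0 := b(g_0^{-1}g_1)\,b(g_1^{-1}g_2)\,b(g_2^{-1}g_0)$. By (\ref{eq:area}), the product of $Q_0$ with the $\om_0$-area is the germ of a representative function $R$ on $\hat G^3$. For $\om_{\zeta_j}$, take $f$ from Proposition~\ref{prop:log} and put $Q_j := f(g_0^{-1}g_1)\,f(g_1^{-1}g_2)\,f(g_2^{-1}g_0)$. All these functions are right invariant under $\hat K^3$, so they descend to $M^3$, and the formula follows from (\ref{eq:area}).
\end{proof}

\end{document}
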